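\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{The Euclidean weighted norms of $\mathbb{Z}[\sqrt{14}]$ and their minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardon proved that the norm $\phi_t$ on $\Z[\sqrt{14}]$ that gives weight $t$ to the prime above $2$ is Euclidean exactly for $\sqrt5<t\le T=2.2468\ldots$. We allow arbitrary weights at any finite set of primes and prove that these are the only Euclidean weighted norms. Any change of the weight of an odd prime, however small, makes the Euclidean minimum larger than $1.048$. We also show that throughout the window the Euclidean minimum of $\phi_t$ is $\max\{5/t^2,(t/T)^4\}$, which answers a question of Cardon. We continue the exact formula to $t=2.3548\ldots$ and prove that the minimum has infinitely many different linear pieces before $t=2.362$. The proof replaces the computer covering by a description of the badly divisible classes that can be checked by hand.
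\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The ring $R=\Z[\sqrt{14}]$ is a principal ideal domain in which division with remainder fails for the absolute norm. It is nevertheless Euclidean. This follows from a theorem of Weinberger~\cite{Weinberger} under the generalized Riemann hypothesis, and Harper~\cite{Harper} proved it unconditionally. The simplest candidates for an explicit Euclidean function are Lenstra's weighted norms. Clark~\cite{Clark} used one for $\Q(\sqrt{69})$, and Cavallar and Lemmermeyer~\cite{CL} studied them systematically and asked whether one of them works for $R$.

Let $K=\Q(\sqrt{14})$, let $N$ be its norm, and let $v_\fq$ be the valuation at a prime ideal $\fq$ of $R$. By a \emph{weighted norm} we mean a function
\[
 f(x)=|N(x)|\prod_{\fq}\tau_\fq^{\,v_\fq(x)}\quad(x\in K^\times),\qquad f(0)=0,
\]
where the $\tau_\fq$ are positive real numbers, all but finitely many of which equal $1$. Its \emph{Euclidean minimum} is
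\[
 M(f)=\sup_{z\in K}\ \inf_{w\in z+R}f(w).
\]
Let $\pi=4+\sqrt{14}$ and $\fp=\pi R$, and call the other prime ideals \emph{odd}. We write $\phi_t$ for the weighted norm with $\tau_\fp=t/2$ and $\tau_\fq=1$ for all odd $\fq$. With $\varepsilon=15+4\sqrt{14}$, put
\[
 V=\frac{5+\sqrt{14}}2-\varepsilon^{-1}+\varepsilon^{-3},\qquad
 \nu=\frac{V^2}{\varepsilon}\approx0.627827,\qquad
 T=2\nu^{-1/4}\approx2.246829.
\]
Cardon~\cite[Theorem~1.1]{Cardon} proved that $\phi_t$ is Euclidean if and only if $t$ lies in the window $(\sqrt5,T]$. His proof uses a computer test of $2^{25}$ squares. He showed that $M(\phi_T)=1$ and asked for the value of $M(\phi_t)$ inside the window~\cite[Question~7.1]{Cardon}.

We first remove the restriction to a single weighted prime.

\begin{theorem}\label{thm:all}
A weighted norm $f$ is a Euclidean function on $R$ if and only if $f=\phi_t$ with $\sqrt5<t\le T$. Moreover:
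\begin{enumerate}
\item[(a)] if $\tau_\fq<1$ for some prime $\fq$, then $M(f)=\infty$;
\item[(b)] if $\tau_\fq\ne1$ for some odd prime $\fq$, then
\[
 M(f)\ge\tfrac14\sqrt{55-10\sqrt{14}}=1.0483\ldots.
\]
\end{enumerate}
\end{theorem}

The restriction to finitely many primes cannot simply be dropped, since a positive power of a Euclidean function is Euclidean.

Next we compute the minima. Let
\begin{align*}
 \mu&=\bigl(6-\sqrt{14}+4\varepsilon^{-1}+\varepsilon^{-2}V\bigr)
 \Bigl(\frac{\sqrt{14}-3}2+\varepsilon^{-2}\Bigr)\approx0.891417,\\
 \lambda&=\bigl(\sqrt{14}-1-\varepsilon^{-1}V\bigr)\bigl(\sqrt{14}+1-V\bigr)\approx1.049574,
\end{align*}
and
\[
 t_1=(5T^4)^{1/6}\approx2.24324,\qquad
 t_2=2(\mu/\nu)^{1/3}\approx2.24790,\qquad
 t_3=2\lambda/\mu\approx2.35484.
\]
Thus $\sqrt5<t_1<T<t_2<t_3$.

\begin{theorem}\label{thm:minimum}
We have
\[
 M(\phi_t)=
 \begin{cases}
 \infty&\text{if }0<t<2,\\
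 5/t^2&\text{if }2\le t\le t_1,\\
 (t/T)^4&\text{if }t_1\le t\le t_2,\\
 \mu t/2&\text{if }t_2\le t\le t_3.
 \end{cases}
\]
In particular, $M(\phi_t)=\max\{5/t^2,(t/T)^4\}$ on the whole window.
\end{theorem}

So every Euclidean weighted norm has minimum at least $(5/T^2)^{2/3}\approx0.99362$, with equality only for $\phi_{t_1}$. Although $M(\phi_t)<1$ inside the window, Theorem~\ref{thm:all}(b) shows that the minimum jumps above $1$ as soon as a second prime is weighted.

One might hope to cover all $t$ by adding finitely many cases of the form $ct^h$. This is impossible.

\begin{theorem}\label{thm:pieces}
There are numbers $\mu=\mu_0>\mu_1>\mu_2>\cdots$ and intervals $I_k\subset(2.35,2.362)$ of positive length such that $M(\phi_t)=\mu_kt/2$ for $t\in I_k$.
\end{theorem}

Cardon obtained an integer-valued Euclidean function that agrees with $|N|^6$ at the odd primes~\cite[Corollary~1.2]{Cardon}. We can list all functions of this kind.

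\begin{corollary}\label{cor:integer}
Let $k$ be a positive integer. The completely multiplicative Euclidean functions $R\to\Z_{\ge0}$ that agree with $|N|^k$ at all but finitely many prime ideals are the functions $\phi_t^k$ for which $t^k$ is an integer in $(5^{k/2},T^k]$. They exist if and only if $k\ge5$. For $k=5$ there are two, with $t^5=56$ and $t^5=57$.
\end{corollary}

\subsection{The plan of the proof}
We call a class $z+R$ hard if its elements satisfy six explicit lower bounds for the norm. In a hard class we find a pair of small elements whose difference, up to signs, is $0$, $2$, $4$, or $\sqrt{14}$. Following the orbit of the class under $\varepsilon$ gives a periodic word in these four labels. Congruences modulo powers of $\fp$ then leave only two kinds of blocks in the word, and the upper bounds can be read from the blocks.

For the lower bounds we construct classes from words. The key to Theorem~\ref{thm:all}(b) is a block that acts as an involution modulo any prescribed modulus. Repeating such blocks gives classes whose smallest remainders are alternately divisible by a high power of $\fp$ and by a high power of $\fq$.

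Our coding is a relative of the divided cells used by Barnes and Swinnerton-Dyer~\cite{BSD3} and of the expansions used by Pinner~\cite{Pinner} for the unweighted problem. The constants $V$, $\nu$, $T$ and the orbit that produces them are due to Cardon. The case $k=0$ of \S\ref{sec:family} is a version of his construction in~\cite[Section~5]{Cardon}, where $\mu$ also occurs as a limit of norms. The only facts about minima that we quote are the classical ones in Proposition~\ref{prop:classical}.

\subsection{Organization of the paper}
Notation is fixed in \S\ref{sec:prelim}. We construct the coding in \S\ref{sec:chains} and describe the hard classes in \S\ref{sec:hard}. The constructions are in \S\ref{sec:words}, the theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:questions} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The ring \texorpdfstring{$R$}{R}}
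We regard $K$ as a subfield of the real numbers and denote conjugation by a bar. Put
\begin{gather*}
 \rho=\sqrt{14}=3.74165738\ldots,\qquad
 \omega=\varepsilon^{-1}=\bar\varepsilon=0.03337045\ldots,\\
 \beta=\bar\pi=0.25834261\ldots,\qquad
 p=\frac{3+\rho}2,\qquad s=p-3=0.37082869\ldots.
\end{gather*}
These values suffice to check every numerical inequality below. We have
\[
 \beta=\omega\pi,\qquad s=\rho-p=\beta+\omega p,\qquad
 V=p+1-\omega+\omega^3=4.337495\ldots.
\]
Write $v=v_\fp$. The word valuation, without qualification, refers to $v$. For rational $A$ and $B$,
\[
 v(A+B\rho)=\min\{2\ord_2A,\ 1+2\ord_2B\}.
\]
Thus $\fp=\beta R=2\Z+\rho\Z$ has index $2$, and $\fp^3=4\Z+2\rho\Z$. Also $v(\varepsilon-1)=2$ and $v(\varepsilon+1)=5$, so that
\begin{equation}\label{eq:lifting}
 v(\varepsilon^{2^ij}-1)=2i+5\qquad(i\ge1,\ j\text{ odd}).
\end{equation}
For elements of $K$, congruence modulo $\fq^H$ means that $v_\fq$ of the difference is at least $H$.

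\subsection{Euclidean functions and classes}
As in~\cite{CL,Cardon}, a Euclidean function must allow division with smaller remainder and take only finitely many values on $R$ below any bound. For a weighted norm $f$, the first condition says that every \emph{class} $z+R$ contains an element $w$ with $f(w)<1$. The second holds for $\phi_t$ when $t>1$.

We call any unit multiple of an element of $z+R$ a \emph{remainder} of $z$. Weighted norms are invariant under units, so they take the same values on the remainders of $z$ as on $z+R$. If $v_\fq(z)<0$, all remainders have the same $\fq$-adic valuation as $z$. If $v_\fq(z)\ge0$, all are integral at $\fq$. The sequence of classes $\omega^jz+R$ is periodic, since their denominators are bounded.

\begin{proposition}[{\cite[Section~3]{CL}; \cite[Lemma~2.3 and Proposition~2.4]{Cardon}}]\label{prop:classical}
The least absolute norm in $p+R$ is $5/4$. Every other class contains an element of absolute norm less than $1$.
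\end{proposition}

Since $v(p)=-2$, the minimum of $\phi_{2\tau}$ on $p+R$ is $5/(4\tau^2)$. For $1\le\tau\le5/4$, every other class of negative valuation contains an element $w$ with
\begin{equation}\label{eq:negative}
 \phi_{2\tau}(w)<1/\tau\le5/(4\tau^2).
\end{equation}

Define numbers $c_h$ by the table
\[
 \begin{array}{c|cccccc}
 h&0&1&2&3&4&6\\ \hline
 c_h&0.993&0.885&0.7&0.63&0.52&0.36
 \end{array}
\]
We call $z$, or its class, \emph{hard} if $v(z)\ge0$ and, for each $h$ in the table, every remainder $w$ with $v(w)\le h$ has $|N(w)|\ge c_h$, and if moreover $z\notin R$. For $1\le\tau\le1.182$ and $h\ge1$ we have $c_h\tau^h\le0.885\tau$. So, for these $\tau$, a nonintegral class of nonnegative valuation that is not hard contains an element $w$ with
\begin{equation}\label{eq:easy}
 \phi_{2\tau}(w)<\max\{0.993,\ 0.885\tau\}.
\end{equation}

\section{Links, chains, and the coding of orbits}\label{sec:chains}

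In this section we define the coding and show that every hard class has one.

\subsection{Links and chains}
For a \emph{label} $\ell\in\{0,2,4,\rho\}$, an \emph{$\ell$-link} is a pair $(a,b)\in K^2$ with
\[
 b=\ell+a\quad\text{if }\ell\ne\rho,\qquad b=\rho-a\quad\text{if }\ell=\rho.
\]
We call $a$ its left \emph{end} and $b$ its right end. Each end has a \emph{long coordinate} $x$ and a \emph{short coordinate} $y$, namely
\[
 (x,y)=(-\bar a,\,a)\ \text{ for the left end},\qquad
 (x,y)=(b,\,-\bar b)\ \text{ for the right end}.
\]
The absolute norm of an end is $|xy|$. If $y'$ is the short coordinate of the other end of the same link, then
\begin{equation}\label{eq:link}
 x=\ell+y'\quad(\ell\ne\rho),\qquad x=\rho-y'\quad(\ell=\rho).
\end{equation}
\emph{Reversal}, $(a,b)\mapsto(-\bar b,-\bar a)$, preserves the label and exchanges the coordinates and valuations of the two ends. The \emph{companion} of the right end is $b-3-\rho$, and that of the left end is $a+3-\rho$. In both cases its absolute norm is $|(3+\rho-x)(\rho-3-y)|$.

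A \emph{chain} is a periodic sequence of links $(a_j,b_j)_{j\in\Z}$ in which the \emph{junction} of $b_j$ and $a_{j+1}$ is always of one of two kinds:
\[
 \text{\emph{split}: }\ a_{j+1}=\beta+\omega b_j,\qquad
 \text{\emph{tight}, with sign $e=\pm1$: }\ a_{j+1}=e\omega b_j.
\]
We call an end split or tight according to its junction, and we require both ends of a $0$-link to be tight. All ends and companions are remainders of $a_0$. If an end meets an end with long coordinate $x^*$, then the defining equation or its conjugate gives
\begin{equation}\label{eq:junction}
 y=\beta+\omega x^*\quad\text{(split)},\qquad y=e\omega x^*\quad\text{(tight)}.
\end{equation}
Hence reversing all links, and their order, gives another chain.

The largest value $Y$ of $|y|$ in a chain satisfies $Y\le\beta+\omega(4+Y)$, so $Y<0.406$ and $|x|<4.406$. Thus $\omega|x|<0.148$ and $y>-0.148$ at every end. By~\eqref{eq:link}, $x>1.85$ except on $0$-links, and $x>3.335$ on $\rho$-links and $4$-links. Now~\eqref{eq:junction} gives
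\begin{equation}\label{eq:bounds}
 |y|<0.148\ \text{ at a tight end},\qquad 0.32<y<0.406\ \text{ at a split end}.
\end{equation}
When an $\ell$-link is followed by a split junction,
\begin{equation}\label{eq:step}
 a_{j+1}-s=
 \begin{cases}
 \omega(a_j-s+\ell-3)&\text{if }\ell\in\{2,4\},\\
 -\omega(a_j-s)&\text{if }\ell=\rho.
 \end{cases}
\end{equation}

Call an end \emph{low} if it has valuation $1$ and \emph{high} if it has valuation at least $2$. If one end of a chain has positive valuation, then all do. In that case a split junction or a $\rho$-link joins a low end to a high end, because $R/\fp$ has two elements. The two ends of a $2$-link or a $4$-link are of the same kind, and we call the link low or high accordingly. Therefore, as long as all junctions are split, \emph{successive links with labels in $\{2,4\}$ are alternately low and high}.

\subsection{A link in every hard class}

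\begin{lemma}\label{lem:link}
Let $z$ be hard. There is a link whose ends lie in $(z+R)\cup(-z+R)$ and have positive valuation, and for which one of the following holds.
\begin{enumerate}
\item[(a)] The label is $0$, and $|x|,|y|<0.09$ at both ends.
\item[(b)] The label is not $0$, both ends satisfy $-\beta<y<\rho-3$, and every low end satisfies $y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of valuation $0$ in $z+R$ form a coset of $2\Z+\rho\Z$. By reversal we may replace $z$ by $\pm z$ or $\pm\bar z$. So we may assume that one of these elements is $\xi+Y$, where $\xi\in\Q$, $Y\in\Q\rho$, $0\le\xi\le1$, and $0\le Y\le\rho/2$. Put $Y'=\rho-Y$. The class contains the two rows
\[
 \xi+i+Y,\qquad \xi+i-Y'\qquad(i\in\Z),
\]
of \emph{heights} $Y$ and $Y'$, with norms $(\xi+i)^2-Y^2$ and $(\xi+i)^2-Y'^2$. No norm is zero. For even $i$ the valuation is $0$. For odd $i$ it is $1$ throughout one row and at least $2$ throughout the other.

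\emph{Case 1: $Y<\xi$.} Then $\xi^2-Y^2\ge0.993$, so $1-\xi<0.004$ and $Y<0.084$. Take $a=b=\xi-1+Y$.

\emph{Case 2: $\xi<Y<2-\xi$.} Take the $2$-link $(\xi-1+Y,\ \xi+1+Y)$. Its short coordinates are $Y-1\pm\xi$. If $Y'<2+\xi$, then
\[
 \rho=Y+Y'\le\sqrt{(2-\xi)^2-c_0}+\sqrt{(2+\xi)^2-c_0}\le4-c_0/3<\rho.
\]
So $Y'>2+\xi$, which is the required bound $Y-1+\xi<\rho-3$. We now have
\begin{equation}\label{eq:heights}
 Y^2\ge\xi^2+c_0,\qquad Y'^2\ge(2+\xi)^2+c_0.
\end{equation}
Since
\begin{equation}\label{eq:half}
 \sqrt{0.25+c_0}+\sqrt{6.25+c_1}>3.78>\rho,
\end{equation}
it follows that $\xi<1/2$.

Suppose that the link is high. If $Y'>3-\xi$, then
$\rho\ge\sqrt{\xi^2+c_0}+\sqrt{(3-\xi)^2+c_1}$. The right side decreases on $[0,1/2]$, so this contradicts~\eqref{eq:half}. Hence $Y'<3-\xi$, that is, $Y-1-\xi>-\beta$.

Suppose that the link is low. We must show that $Y>1+\xi$. Otherwise $\xi^2+c_0\le Y^2\le(1+\xi)^2-c_1$. This gives $\xi\ge0.439$, $Y>1.088$, and $Y'<2.654$. By~\eqref{eq:heights}, the number $d=Y'-2-\xi$ satisfies
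\[
 0.192<\frac{c_0}{Y'+2+\xi}\le d<0.215.
\]
The element $\xi+6-Y'-\rho$ of the class has valuation $0$ and norm
\[
 (\beta-d)(\xi+6+Y'+\rho),
\]
which lies between $0$ and $0.067\cdot12.9<c_0$. This is a contradiction.

\emph{Case 3: $Y>2-\xi$.} Both heights exceed $2-\xi$. Let $Y_1$ be the height of the row that contains elements of valuation $1$, and let $Y_2=\rho-Y_1$. We have three links available:
\[
 (Y-3+\xi,\ Y+1+\xi),\quad (Y'-1-\xi,\ Y'+3-\xi),\quad (Y'-1-\xi,\ Y+1+\xi).
\]
The first two are $4$-links, one for each row, and the one for height $Y_i$ has short coordinates $Y_i-3+\xi\le Y_i-1-\xi$. The third is a $\rho$-link. Its low end has short coordinate $Y_1-1-\xi$, and its high end has $Y_2-1-\xi$. All these numbers are less than $\rho-3$.

If $Y_1>3-\xi$, take the $4$-link of height $Y_1$, whose short coordinates are positive. If $Y_1<3-\xi$, then $Y_2-3+\xi>-\beta$. In this case take the $4$-link of height $Y_2$ when $Y_1<1+\xi$, and the $\rho$-link when $Y_1>1+\xi$.
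\end{proof}

In case (b), equation~\eqref{eq:link} gives $1.74<x<\rho+1$. The companion of an end has valuation $0$, and $b-\pi$ has valuation $1$ if $b$ is high. Using reversal for left ends, we obtain
\begin{align}
 (3+\rho-x)(\rho-3-y)&\ge c_0\quad\text{at both ends},\label{eq:odd}\\
 (\pi-x)(\beta+y)&\ge c_1\quad\text{at a high end}.\label{eq:high}
\end{align}

\subsection{Joining the links}

\begin{lemma}\label{lem:chain}
Let $z$ be hard. For each class $\omega^jz+R$ choose a link $(a_j,b_j)$ as in Lemma~\ref{lem:link}, depending only on the class. These links form a chain, and they are not all $0$-links.
\end{lemma}

\begin{proof}
There is a sign $e$ with $a_{j+1}-e\omega b_j\in R$. This element has positive valuation, so it equals $k\beta$ with $k\in R$. If $(x,y)$ and $(x^*,y^*)$ are the coordinates of $b_j$ and $a_{j+1}$, then
\[
 k\beta=y^*-e\omega x,\qquad \bar k\beta=ey-\omega x^*.
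\]
Thus $|k|,|\bar k|<(\rho-3+\omega(\rho+1))/\beta<3.5$. Since $k-\bar k\in2\rho\Z$, we get $k\in\Z$, and
\[
 y^*=k\beta+e\omega x,\qquad y=ek\beta+e\omega x^*.
\]
If either link is a $0$-link, then $|k|\beta<0.09+0.159<\beta$, so $k=0$.

Suppose that neither is a $0$-link. If $e=-1$, the inequalities $y,y^*>-\beta$ force $k=0$. Let $e=1$. The same inequalities exclude $k\le-2$. If $k=-1$, then $y$ and $y^*$ are negative although one of the two ends is low, which is impossible. If $k\ge2$, then $y>2\beta+1.74\omega>0.574$, and the left side of~\eqref{eq:odd} is less than $5.01\cdot0.168<c_0$. So $k\in\{0,1\}$, and we have a chain.

If all labels were $0$, then $a_{j+1}=\pm\omega a_j$ for all $j$. Periodicity would give $a_0=0$, contrary to $z\notin R$.
\end{proof}

\section{The hard classes}\label{sec:hard}

Throughout this section $z$ is hard, with a chain as in Lemma~\ref{lem:chain}. A tight end has absolute norm less than $4.406\cdot0.148<c_2$. Hence \emph{every tight end has valuation at least $3$}, and every low end is split.

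\subsection{Three local rules}

\begin{lemma}\label{lem:rules}
\mbox{}
\begin{enumerate}
\item[(a)] Every $4$-link has a tight end.
\item[(b)] At a tight end of a $4$-link the sign is $+1$, and the neighboring link is not a $0$-link.
\item[(c)] Every low $2$-link is adjacent to a $4$-link.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that both ends of the $4$-link $(a_0,b_0)$ are split. At either end $x>4.32$, so~\eqref{eq:odd} gives $\rho-3-y>0.41$, and~\eqref{eq:junction} gives $x^*<2.2$. Thus each neighbor is a $2$-link whose far end has short coordinate less than $0.2$ and is therefore tight. These far ends, $a_{-1}$ and $b_1$, have absolute norm less than $2.406\cdot0.148<c_6$. So both have valuation at least $7$. But
\[
 \varepsilon b_1-\omega a_{-1}=2\varepsilon+\pi+4+\beta+2\omega=72
\]
has valuation $6$, a contradiction.

(b) The end has $x>3.85$, so the end that it meets has $|y^*|=\omega x>0.12$. Hence the neighbor is not a $0$-link. If the sign were $-1$, then $y<-1.85\omega<-0.06$, and the left side of~\eqref{eq:high} would be less than $3.9\cdot0.2<c_1$.

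(c) Both ends of a low $2$-link are split and meet high ends. If a neighbor is a $2$-link, then $x^*<2.406$. If it is a $\rho$-link, its far end is low and hence split, so $x^*<\rho-0.32<3.422$. Thus, if neither neighbor is a $4$-link, both short coordinates are less than $\beta+3.422\omega<0.3726$. The ends then have absolute norm less than $2.3726\cdot0.3726<c_1$, a contradiction.
\end{proof}

\subsection{Segments}
The chain has a tight junction. Otherwise it has no $4$-link by (a) and no low $2$-link by (c), and hence no $2$-link at all by alternation and periodicity. Then~\eqref{eq:step} and periodicity give $a_0=s$, although $v(s)=-2$.

Cut the chain at its tight junctions and discard the $0$-links. We call the remaining finite pieces \emph{segments} and denote them by their strings of labels. In such a string an exponent denotes repetition.

\begin{lemma}\label{lem:segments}
Up to reversal, every segment is either $4$ or
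\begin{equation}\label{eq:long}
 4\ 2\ \rho^n\ 2\ \rho^m\qquad(n,m\ge0).
\end{equation}
At least one segment has the second form.
\end{lemma}

\begin{proof}
Let a segment have $n_\ell$ links with label $\ell$. If $v(a)\ge1$, then $\pm a$ and $\pm\omega a$ are all congruent modulo $\fp^3$. So, modulo $\fp^3$, crossing a $4$-link adds $0$, crossing a $2$-link adds $2$, and crossing a $\rho$-link or a split junction adds $\rho$. The outer ends of the segment are congruent to $0$. Therefore
\[
 2n_2+(n_2+n_4+2n_\rho-1)\rho\in4\Z+2\rho\Z,
\]
so $n_2$ is even and $n_4$ is odd. By Lemma~\ref{lem:rules}(a), only the first and last links can be $4$-links. Hence $n_4=1$, and we may assume that the $4$-link comes first.

Suppose that the second link is a $\rho$-link. By Lemma~\ref{lem:rules}(b), the tight end of the $4$-link meets an outer end of a segment, with sign $+1$. That outer end has long coordinate greater than $2.32$, since a single $2$-link is not a segment. So the split end of the $4$-link has
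\[
 x>4+2.32\omega>4.077,\qquad y>\beta+3.335\omega>0.3696.
\]
The left side of~\eqref{eq:odd} is then less than $2.665\cdot0.3721<c_0$, which is impossible.

Thus the second link, if there is one, is a $2$-link. The $4$-link is high, so the $2$-links are in turn low, high, low, and so on. By Lemma~\ref{lem:rules}(c) there is no third one. Since $n_2$ is even, we obtain~\eqref{eq:long}.

If every segment were $4$, then Lemma~\ref{lem:rules}(b) would give $a_{j+1}=\omega(a_j+4)$ for all $j$. The tight end $a_0=4/(\varepsilon-1)$ would have valuation $2$, which is impossible.
\end{proof}

We call~\eqref{eq:long} and its reversal \emph{long segments}. The outer end on the $4$-link is the \emph{head}, and the other outer end is the \emph{tail}.

\subsection{Three small remainders}\label{sec:three}
The following computation applies to a long segment of any chain, provided that the junction at its head has sign $+1$. Write the short coordinate of the tail as $s-D$. Then $0.22<D<0.52$ by~\eqref{eq:bounds}. Put
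\begin{equation}\label{eq:delta}
 \delta=(-\omega)^{n+1}\bigl(1+(-\omega)^mD\bigr).
\end{equation}
Apply~\eqref{eq:step} to the reversed segment. It shows that in~\eqref{eq:long} the right end of the first $2$-link has short coordinate $s+\delta$, and the right end of the $4$-link has short coordinate $s-\omega+\omega\delta$. So the long coordinate of the head is
\begin{equation}\label{eq:head}
 x=V-\omega(\omega^2-\delta).
\end{equation}
Let $x^*$ be the long coordinate of the end that the head meets. The head has absolute norm $\omega xx^*$. The right end of the first $2$-link and the companion of the right end of the $4$-link have the absolute norms
\begin{align*}
 A(\delta,x^*)&=(2+\beta+4\omega+\omega^2x^*)(s+\delta),\\
 B(\delta,x^*)&=(\rho-1-\omega x^*)(s+\omega-\omega\delta),
\end{align*}
respectively. Note that $\nu=\omega V^2$, $\mu=A(\omega^2,V)$, and $\lambda=B(\omega^2,V)$.

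Let $X=4/(1-\omega)\approx4.13809$. Suppose that beyond the head there lie $j\ge0$ segments $4$ and then an outer end of a long segment, with long coordinate $x^{**}$, all joined with sign $+1$. Then~\eqref{eq:link} and~\eqref{eq:junction} give
\begin{equation}\label{eq:xstar}
 x^*=X+\omega^j(x^{**}-X).
\end{equation}
For a hard class this situation always holds, by Lemma~\ref{lem:rules}(b), Lemma~\ref{lem:segments}, and periodicity.

\begin{proposition}\label{prop:hard}
Every long segment of a hard class satisfies $\delta<\omega^2$, $4.33<x<V$, and $x^*<V$, and its tail has long coordinate less than $3.422$. The class has remainders of valuations $4$, $1$, and $0$ whose absolute norms are, respectively,
\[
 \omega xx^*<\nu,\qquad A(\delta,x^*)<\mu,\qquad B(\delta,x^*).
\]
\end{proposition}

\begin{proof}
A tail lies on a $2$-link or a $\rho$-link whose other end is split. So its long coordinate is less than $3.422$, and its absolute norm is less than $3.422\cdot0.148<c_4$. It therefore has valuation at least $5$.

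The long coordinate of a head lies between $4+\beta+2.32\omega>4.33$ and $4+\beta+2.406\omega<4.34$. By~\eqref{eq:xstar}, also $x^*<4.34$. So a head has absolute norm less than $4.34^2\omega<c_3$, and its valuation is at least $4$.

Let $\gamma=\beta-\rho=4-2\rho$, which has valuation $3$. Modulo $\fp^5$ we have $\omega\equiv-1$. Hence a link followed by a split junction acts by $a\mapsto\beta-\ell-a$ if $\ell\in\{2,4\}$, and by $a\mapsto a+\gamma$ if $\ell=\rho$. Composing these maps, we find that the head $a$ and the tail $b$ of~\eqref{eq:long} satisfy
\[
 b\equiv a+4+(n-m)\gamma\pmod{\fp^5}.
\]
It follows that $n\equiv m\pmod2$, and then that $v(a)=4$.

If $n$ and $m$ are even, then $\delta<0$ by~\eqref{eq:delta}. If they are odd, then $\delta<\omega^{n+1}\le\omega^2$. So $x<V$ for every head by~\eqref{eq:head}, and $x^*<V$ by~\eqref{eq:xstar}. Finally, the first $2$-link is low, companions have valuation $0$, and $A$ increases in both variables.
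\end{proof}

\section{Classes that obstruct division}\label{sec:words}

We now start from a string of labels and construct a class.

\subsection{The class of a word}
A \emph{word} $W$ is a finite sequence of nonempty strings in the labels $2$, $4$, $\rho$, each string followed by a bar. A bar stands for a tight junction of sign $+1$, and all other junctions are split. Crossing the links and junctions of $W$ defines an affine map $g_W$ of $K$. Its linear coefficient is $(-1)^{n_\rho}\omega^L$, where $L$ is the number of labels and $n_\rho$ of them equal $\rho$. Its fixed point $z_W\in K$ is the first left end of a chain in which $W$ repeats periodically.

Each step $a_j\mapsto a_{j+1}$ maps $[0,0.406]$ into itself. By this and reversal, all short coordinates of the chain are nonnegative. By~\eqref{eq:bounds}, $a_{j+1}$ determines the kind of the preceding junction, and hence $b_j$. In turn $b_j$ determines the label, since it lies in $[2,2.406]$, $[3.335,\rho]$, or $[4,4.406]$ according to the label. So different words with the same number of labels have different fixed points.

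We use two kinds of words: concatenations of the words
\[
 C_{n,m}=\rho^n\,2\,\rho^m\,|\qquad(n,m\ge2),
\]
and the words
\[
 W_{k,m}=\rho^m\,2\,\rho\,2\,4\,|\ (4\,|)^{4k}\ 4\,2\,\rho\,2\,\rho^m\,|
 \qquad(k\ge0,\ m\ge3\text{ odd}).
\]
In their chains both ends of every $2$-link are split. Hence $x>2.32$ at every end, $y>0.335$ at split ends, and $y>3.335\omega>0.111$ at tight ends. A tight end has absolute norm between $0.37$ and $0.66$, so $z_W\notin R$.

\begin{lemma}\label{lem:small}
Let $W$ be a word of one of these two kinds. Every remainder of $z_W$ of absolute norm less than $1.1$ is a unit multiple of a tight end, of an end of a $2$-link, or of the companion of a split end of a $4$-link.
\end{lemma}

\begin{proof}
We use the usual balancing by units (see~\cite{BSD1}). A unit multiple $w$ of the given remainder satisfies $\omega\le|w/\bar w|\le\varepsilon$. Then $(|w|+|\bar w|)^2\le32|N(w)|<36$. By reversal we may assume that $|\bar w|\le|w|$. After a change of sign, $w=b+i+l\rho$, where $b$ is a right end and $i,l\in\Z$. Let $(x,y)$ be the coordinates of $b$.

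Since $w-\bar w=x+y+2l\rho$ and $2.3<x+y<4.9$, we have $l\in\{0,-1\}$ and $|w-\bar w|>2.3$. If $|\bar w|\ge1$, both $|w|$ and $|\bar w|$ would be less than $1.1$, which is impossible. Hence $|\bar w|=|i-y-l\rho|<1$, and $w$ is one of
\[
 b,\qquad b+1,\qquad b-\pi,\qquad b-3-\rho.
\]
The second has absolute norm $(x+1)(1-y)>3\cdot0.59$, and the third has absolute norm $(\pi-x)(\beta+y)>3.33\cdot0.369$. If $b$ is split and not on a $2$-link, then $xy>3.335\cdot0.335$. All three bounds exceed $1.1$.

It remains to bound the absolute norm $(3+\rho-x)(\rho-3-y)$ of the companion. If $b$ is tight, it exceeds $2.33\cdot0.59$. If $b$ is on a $2$-link or a $\rho$-link with both ends split, then $x<3.422$, and it exceeds $3.319\cdot0.335$. If $b$ is the split end of a $\rho$-link with a tight end, then $x<\rho-0.111$. In our words $b$ then meets another $\rho$-link, so $y\le\beta+\omega\rho<0.384$, and the norm exceeds $3.111\cdot0.357$. These three bounds also exceed $1.1$.
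\end{proof}

\subsection{The words \texorpdfstring{$W_{k,m}$}{W(k,m)}}\label{sec:family}
For $k\ge0$ put
\[
 X_k=X+\omega^{4k}(V-X),\qquad \mu_k=A(\omega^2,X_k),\qquad \lambda_k=B(\omega^2,X_k).
\]
The $\mu_k$ decrease strictly from $\mu_0=\mu$, and the $\lambda_k$ increase from $\lambda_0=\lambda$. Their limits are approximately $0.891335$ and $1.052263$. Hence
\begin{equation}\label{eq:corner}
 1.177<\lambda_k/\mu_k<1.181\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{lem:periods}
For every $k$ there are arbitrarily large odd $m$ such that, in the chain of $W_{k,m}$, the tails have valuation at least $10$ and the ends of the $4$-links have valuation at least $4$.
\end{lemma}

\begin{proof}
By~\eqref{eq:step}, the head $a$ and the tail $b$ of $4\,2\,\rho\,2\,\rho^m$ satisfy
\[
 b=u(a+c),\qquad u=\omega^{m+3},\qquad
 c=4-\varepsilon+\varepsilon^3+(\varepsilon^{m+3}-1)p.
\]
Here $c\in4R$ by~\eqref{eq:lifting}. The reversed segment takes its left end $a$ to the right end $ua+\bar c$. So, for $W=W_{k,m}$,
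\[
 g_W(a)=\omega u\bigl(\omega^{4k+1}(ua+\bar c)+4(\omega+\cdots+\omega^{4k})+c\bigr).
\]
Put $c'=\varepsilon^{2k}\bigl(c+4(\omega+\cdots+\omega^{2k})\bigr)\in4R$. The constant term of $g_W$ is $\omega^{2k+1}u(c'+\omega\overline{c'})$, and therefore
\[
 z_W=\frac{\omega^{2k+1}u\,\Tr(\pi c')}{\pi\,\bigl(1-\omega^{2(m+2k+4)}\bigr)}.
\]
The denominator has valuation $8$ by~\eqref{eq:lifting}, and $\Tr(\pi c')\in16\Z$.

Replacing $m$ by $m+2^i$, with $i\ge1$, changes $\pi c'$ by an element of $R$ of valuation $2i+4$. It thus changes the trace by an odd multiple of $2^{i+3}$. Start from any odd $m\ge3$ and make this replacement, where needed, for $i=1,\dots,5$ in turn. The trace becomes divisible by $2^9$, so $v(z_W)\ge10$. The tails are unit multiples of $z_W$. The assertion about $4$-links follows from $c\in4R$.
\end{proof}

\begin{proposition}\label{prop:lower}
For $\tau\ge1.12$ we have $M(\phi_{2\tau})\ge\min\{\nu\tau^4,\mu\tau,\lambda\}$. For $\tau\ge1.177$ and $k\ge0$ we have $M(\phi_{2\tau})\ge\min\{\mu_k\tau,\lambda_k\}$.
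\end{proposition}

\begin{proof}
Fix $k$ and let $m\to\infty$ through the values in Lemma~\ref{lem:periods}. All remainders have nonnegative valuation, and $\lambda_k<1.1$. So we need only examine the remainders listed in Lemma~\ref{lem:small}. By~\eqref{eq:delta}--\eqref{eq:xstar}, both long segments have $\delta\to\omega^2$, $x\to V$, and $x^*\to X_k$.

A tail has weighted norm greater than $0.37\cdot1.12^{10}>1.1$. The $2$-link between two $\rho$-links is high, and its short coordinates exceed $0.3696$. Its ends have weighted norm greater than $0.875\tau^2>\mu\tau$.

The $2$-link next to the $4$-link is low. The end that meets the $4$-link has absolute norm greater than $2.3696(\beta+4\omega)>\mu$. The weighted norm of its other end tends to $\mu_k\tau$. The weighted norm of the companion of the split end of the $4$-link tends to $\lambda_k$.

There remain the tight ends of $4$-links. For $k=0$ their weighted norms are at least $\omega xx^*\tau^4$, which tends to $\nu\tau^4$. For every $k$ they are at least $\omega(4+4\omega)^2\tau^4$, and this exceeds $1.09>\lambda_k$ when $\tau\ge1.177$.
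\end{proof}

\subsection{Prescribing congruences}
Two different words give enough freedom to prescribe the fixed point at any finite set of primes.

\begin{lemma}\label{lem:closing}
Let $W_1\ne W_2$ be words whose maps have the same linear coefficient. For every $z\in K$, every finite set $S$ of primes, and every integer $H$, some concatenation $W$ of copies of $W_1$ and $W_2$ satisfies $v_\fq(z_W-z)\ge H$ for all $\fq\in S$.
\end{lemma}

\begin{proof}
Write $g_{W_i}(a)=\theta a+d_i$. The fixed points differ, so $d_1\ne d_2$. The fixed points of the concatenations of $n$ words are the numbers
\[
 \frac{d_1}{1-\theta}+(d_2-d_1)\frac{\Sigma_I}{1-\theta^n},\qquad
 \Sigma_I=\sum_{i\in I}\theta^i,\quad I\subseteq\{0,\dots,n-1\}.
\]
It is therefore enough to approximate an arbitrary $\alpha\in K$ by $\Sigma_I/(1-\theta^n)$, to an arbitrary order $H\ge1$ at the primes of $S$.

The ring $\mathcal O=\Z+\Z\theta$ is an order of $K$ in which $\theta$ is a unit. Choose a positive integer $Q$ such that $Q\alpha\in\mathcal O$ and $v_\fq(Q),v_\fq(Q\alpha)\ge H$ for all $\fq\in S$. Choose $n_0\ge1$ with $E=1-\theta^{n_0}\in Q\mathcal O$, and take $n=n_0j$ with $j\equiv1\pmod Q$. Then $1-\theta^n=E(1+Qb)$ for some $b\in\mathcal O$.

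The powers of $\theta$ are periodic in the finite ring $\mathcal O/QE\mathcal O$, whose additive group is generated by $1$ and $\theta$. So, when $j$ is large, the sums $\Sigma_I$ represent all its elements. Since $E\alpha\in\mathcal O$, we can choose $I$ with $\Sigma_I=E(\alpha+Qa)$ and $a\in\mathcal O$. Then
\[
 \frac{\Sigma_I}{1-\theta^n}-\alpha=\frac{Qa-Q\alpha b}{1+Qb}
\]
has valuation at least $H$ at every prime of $S$.
\end{proof}

\begin{proposition}\label{prop:oddprime}
Let $f$ be a weighted norm all of whose factors $\tau_{\mathfrak r}$ are at least $1$. Suppose that $\tau=\tau_\fp>1$ and that $\tau_\fq>1$ for some odd prime $\fq$. Then
\[
 M(f)\ge\min\{1.1,\ s(2+s)\tau^2\}.
\]
\end{proposition}

\begin{proof}
Choose $H\ge2$ with $0.37\min\{\tau,\tau_\fq\}^H>1.1$. Let $P\ge4$ be an even integer with $\omega^P\equiv1\pmod{\fp^{H+2}\fq^H}$. By~\eqref{eq:step}, the map of $C_{n,m}$ is
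\[
 a\longmapsto s-\beta+(-\omega)^{m+1}\bigl(1-(-\omega)^n(a-s)\bigr).
\]
Take $W_1=C_{P,2P-1}$ and $W_2=C_{2P,P-1}$. Both maps have linear coefficient $-\omega^{3P}$. If $a$ is integral at $\fp$ and $\fq$, then, since $v(s)=-2$,
\begin{equation}\label{eq:involution}
 g_{W_i}(a)\equiv\zeta-a\pmod{\fp^H\fq^H},\qquad
 \zeta=2s-\beta+1=2\rho-6.
\end{equation}

By the Chinese remainder theorem and Lemma~\ref{lem:closing}, there is a concatenation $W$ of copies of $W_1$ and $W_2$ such that $z_W$ is integral at all weighted primes and
\[
 z_W\equiv0\pmod{\fp^H},\qquad z_W\equiv\zeta\pmod{\fq^H}.
\]
Every remainder $w$ of $z_W$ satisfies
$f(w)\ge|N(w)|\tau^{v(w)}\tau_\fq^{v_\fq(w)}\ge|N(w)|$.
By Lemma~\ref{lem:small}, only the tight ends and the ends of $2$-links need to be examined.

By~\eqref{eq:involution}, the left ends that follow successive bars are alternately congruent to $z_W$ and to $\zeta-z_W$. They are thus alternately divisible by $\fp^H$ and by $\fq^H$. Every tight end is a unit multiple of one of them, so $f>1.1$ at every tight end.

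Since $v(\zeta)=2$, all tight ends are high. Each $2$-link is separated from the preceding bar by equally many $\rho$-links and split junctions, so it is high as well. By~\eqref{eq:step} and reversal, its short coordinates differ from $s$ by less than $\omega^{P-1}$. At its ends, therefore,
\[
 f\ge(s-\omega^{P-1})(2+s-\omega^{P-1})\tau^2.
\]
Letting $P\to\infty$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

When $f=\phi_t$ we write $\tau=t/2$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(a) Suppose that $\tau_\fq<1$, and let $H\ge1$. Choose $z\in K$ with $v_\fq(z)=-H$ and with valuation $-1$ at every other weighted prime. By Lemma~\ref{lem:closing}, some concatenation $W$ of copies of $C_{2,3}$ and $C_{3,2}$ has a fixed point with these same valuations. All its remainders share them, and by Lemma~\ref{lem:small} all have absolute norm greater than $0.37$. Hence
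\[
 M(f)\ge0.37\,\tau_\fq^{-H}\prod_{\mathfrak r\ne\fq}\tau_{\mathfrak r}^{-1}.
\]
The right side tends to infinity with $H$.

(b) By (a) we may assume that all factors are at least $1$, and we may assume that $M(f)<1.1$. The class $p+R$ gives $M(f)\ge5/(4\tau_\fp^2)$, so $\tau_\fp>1$. Proposition~\ref{prop:oddprime} gives $M(f)\ge s(2+s)\tau_\fp^2$. Multiplying the two bounds,
\[
 M(f)^2\ge\frac{5s(2+s)}4=\frac{55-10\sqrt{14}}{16}.
\]

By (b), a Euclidean weighted norm is some $\phi_t$. The remaining assertion is Cardon's theorem, which our estimates recover as follows. If $t\le\sqrt5$, division fails for $p+R$. If $t>T$, then $M(\phi_t)>1$ by Proposition~\ref{prop:lower}, because $\mu T/2>1.001$ and $\lambda>1$. If $\sqrt5<t\le T$, then $5/t^2<1$, $0.885\tau<1$, and $\nu\tau^4\le1$. So~\eqref{eq:negative}, \eqref{eq:easy}, and the strict inequality $\omega xx^*<\nu$ in Proposition~\ref{prop:hard} give an element with $\phi_t<1$ in every class.
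\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimum}]
The case $t<2$ is Theorem~\ref{thm:all}(a). For $2\le t\le t_3$ the asserted value is
\[
 F(\tau)=\max\Bigl\{\frac5{4\tau^2},\ \min\{\nu\tau^4,\mu\tau\}\Bigr\}.
\]
The class $p+R$ gives $M(\phi_t)\ge5/(4\tau^2)$. For $t_1\le t\le t_3$ we have $\tau>1.12$ and $\mu\tau\le\lambda$, so Proposition~\ref{prop:lower} gives $M(\phi_t)\ge\min\{\nu\tau^4,\mu\tau\}$. Thus $M(\phi_t)\ge F(\tau)$.

Both $F(\tau)$ and $F(\tau)/\tau$ are least at $\tau=t_1/2$, where they exceed $0.9936$ and $0.8858$, respectively. So~\eqref{eq:negative} and~\eqref{eq:easy} give the upper bound $F(\tau)$ for all classes that are not hard. By Lemma~\ref{lem:segments} and Proposition~\ref{prop:hard}, a hard class contains an element with $\phi_t<\min\{\nu\tau^4,\mu\tau\}$. Hence $M(\phi_t)\le F(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
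Fix $k\ge0$. We claim that a long segment of a hard class satisfies
\begin{equation}\label{eq:dichotomy}
 A(\delta,x^*)\le\mu_k\qquad\text{or}\qquad
 B(\delta,x^*)<(1-\omega^{4k+1})\lambda_k.
\end{equation}
Suppose that $A(\delta,x^*)>\mu_k$. Put $d=\omega^2-\delta$ and $\Delta=x^*-X_k$. By Proposition~\ref{prop:hard}, $d>0$, and so $\Delta>0$. In~\eqref{eq:xstar}, the number $x^{**}$ must then belong to a head, and $j<4k$. Since $4.33-X>0.19$ and $V-X<0.2$,
\[
 \Delta>0.19\,\omega^{4k-1}-0.2\,\omega^{4k}>5\omega^{4k}.
\]
Comparing the factors of $A$ gives
\[
 1<A(\delta,x^*)/\mu_k\le(1+\omega^2\Delta)(1-d),
\]
so $d<\omega^2\Delta$. The first factor of $\lambda_k$ is less than $3$ and the second exceeds $1/3$. Therefore
\[
 \frac{B(\delta,x^*)}{\lambda_k}
 \le\Bigl(1-\frac{\omega\Delta}3\Bigr)(1+3\omega d)
 <1-\frac{\omega\Delta}4<1-\omega^{4k+1}.
\]
This proves~\eqref{eq:dichotomy}.

Let $I_k$ be the set of $t=2\tau$ with
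\[
 \tau\ge1.177,\qquad(1-\omega^{4k+1})\lambda_k\le\mu_k\tau\le\lambda_k.
\]
By~\eqref{eq:corner}, it is an interval of positive length in $(2.35,2.362)$. On $I_k$, Proposition~\ref{prop:lower} gives $M(\phi_t)\ge\mu_k\tau$. The opposite inequality follows from~\eqref{eq:dichotomy} for the hard classes, and from~\eqref{eq:negative} and~\eqref{eq:easy} for the others.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
Such a function equals $1$ on units, so its $k$th root is a Euclidean weighted norm. By Theorem~\ref{thm:all} it is $\phi_t^k$ with $\sqrt5<t\le T$. This function is integer-valued exactly when its value $t^k$ at $\pi$ is an integer. For $k=1,2,3,4$ the interval $(5^{k/2},T^k]$ lies in $(2,3)$, $(5,6)$, $(11,12)$, and $(25,26)$, respectively. For $k=5$ it is $(55.90\ldots,57.25\ldots]$, and its length increases with $k$.
\end{proof}

\section{Open problems}\label{sec:questions}

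We have determined the minimum of every Euclidean weighted norm, but not the minimum of every weighted norm. Two questions remain.

\begin{question}
What is $M(\phi_t)$ for those $t>t_3$ that lie in none of the intervals $I_k$?
\end{question}

By Theorem~\ref{thm:pieces}, the full graph cannot consist of finitely many arcs of the form $ct^h$.

\begin{question}
Is the constant in Theorem~\ref{thm:all}(b) the best that holds for all odd primes?
\end{question}

\end{document}
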